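\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Witt}{\mathbb{W}_2(k)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}
\title[Rank two fusion categories in characteristic two]
{The pentagon relation and rank two fusion categories in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fusion category of rank two has a fusion rule $X\otimes X\cong \one\oplus mX$.
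In characteristic zero Ostrik proved that $m\leq 1$. His theorem extends to
positive characteristic when the global dimension is nonzero, since the category
then lifts to characteristic zero. The smallest multiplicity left undecided is
$m=2$, which Gelaki excluded in odd characteristic.
In this paper we exclude it in characteristic two, so that the rule
$X\otimes X\cong\one\oplus 2X$ has no categorification in any characteristic.
We also exclude every $m\equiv 2 \pmod 4$ for pivotal categories in
characteristic two. The proof uses the pentagon relation to lift a character of
the Grothendieck ring to Witt vectors of length two, without lifting the category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field. A fusion category of rank two over $k$
has two simple objects $\one$ and $X$, and its fusion rule is
\begin{align}\label{rule}
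X\otimes X\cong \one\oplus mX
\end{align}
for an integer $m\geq 0$. The values $m=0$ and $m=1$ are realized by
$\mathbb{Z}/2$-graded vector spaces and by the Fibonacci category. Ostrik
\cite{Os} showed that no other value occurs in characteristic zero. In positive
characteristic his argument is not available, because the Drinfeld center need not
be semisimple. In this paper we give an obstruction in characteristic two which
works when the global dimension vanishes.

\subsection{Rank two in positive characteristic}

Etingof, Nikshych and Ostrik \cite[Theorem 9.3]{ENO05} proved that a fusion
category of nonzero global dimension lifts to characteristic zero with the same
fusion rules. For such a category of rank two we therefore have $m\leq 1$.
If the category is pivotal and $d=\dim X$, then
\begin{align}\label{dim}
d^2=1+md,
\end{align}
and the global dimension is $1+d^2$. It vanishes exactly when the characteristic
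divides $m^2+4$. In characteristic two, lifting thus says nothing about even $m$.

Etingof, Ostrik and Venkatesh \cite[Proposition 4.7 and Remark 4.8]{EOV} excluded
$m\geq 2$ for \textit{braided} categories in every characteristic. Without a
braiding, Gelaki \cite[Corollary 7.6]{Ge} excluded $m=2$ in characteristic $p>2$.
We settle the remaining characteristic, with no braiding or pivotal structure
assumed.

\begin{theorem}\label{main1}
There is no fusion category with the fusion rule
$X\otimes X\cong \one\oplus 2X$ over an algebraically closed field of
characteristic two. Consequently there is none in any characteristic.
\end{theorem}

For pivotal categories we exclude infinitely many multiplicities.

\begin{theorem}\label{main2}
Let $\C$ be a pivotal fusion category with the fusion rule \eqref{rule} over an
algebraically closed field of characteristic two. Then $m=1$ or $m$ is divisible
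by $4$.
\end{theorem}

These results fall short of a full classification in characteristic two. We do not
decide the positive multiples of $4$, and we remove the pivotality assumption only
for $m=2$. We prove nothing new in odd characteristic.

\subsection{Lifting a character instead of the category}

The Grothendieck ring of a fusion category acts on spaces attached to an annulus,
and the matrix coefficients of this action are traces of blocks of the associator.
This description is well known from the theory of matrix product operators, see
e.g.\ \cite{BMW}. Multiplicativity of the action follows by taking traces in the
pentagon relation.

We keep, besides the trace, the next coefficient of the characteristic polynomial.
The two coefficients form a Witt vector of length two, as in the work of Almkvist
\cite{Al}. The pentagon relation then gives multiplicativity up to an error term,
and this term is a sum of products of matrix coefficients for the double cover of
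the annulus. When it vanishes we obtain a character with values in a ring of
characteristic $4$ (Theorem \ref{lift}). For symmetric tensor categories, $p$-adic
lifts of the dimension were constructed by Etingof, Harman and Ostrik \cite{EHO}
from symmetric and exterior powers of objects. Those powers are not available here.

\subsection{Organization of this paper}

In Section \ref{annulus} we set up the annular spaces and write the pentagon
relation in the form that we need. The lifting criterion is proved in Section
\ref{witt}. We apply it in Section \ref{pivotal} to obtain Theorem \ref{main2}.
In Section \ref{two} we show that a category with $m=2$ would be pivotal, which
gives Theorem \ref{main1}.

\section{Annular spaces and the pentagon relation}\label{annulus}

Let $\C$ be a fusion category over $k$, which we may assume to be strict. Let
$\Irr(\C)$ be a set of representatives of its simple objects and $K(\C)$ its
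Grothendieck ring. We follow the conventions of \cite{EGNO}. In this section the
characteristic is arbitrary.

\subsection{Annular spaces}

For an object $V$, set
\[
T(V)=\bigoplus_{W\in \Irr(\C)}\Hom(W,V\otimes W).
\]
For an object $Z$, define $\ell_Z\colon T(V)\to T(V)$ on
$h\in\Hom(W,V\otimes W)$ by
\begin{align}\label{loop}
\ell_Z(h)=\sum_{U\in\Irr(\C)}\sum_i (1_V\otimes p_i)(h\otimes 1_Z)s_i .
\end{align}
Here $\{s_i\}$ is a basis of $\Hom(U,W\otimes Z)$, and $\{p_i\}$ is the basis of
$\Hom(W\otimes Z,U)$ with $p_is_j=\delta_{ij}1_U$. The operator $\ell_Z$ depends
only on the isomorphism class of $Z$, it is additive in $Z$, and $\ell_\one=1$.

Choose a basis of $\Hom(W,V\otimes W')$ for all $W,W'\in\Irr(\C)$. We call its
elements the \textit{edges} from $W$ to $W'$, and we call an edge a \textit{loop}
if $W=W'$. By semisimplicity, for every object $N$ and every $U\in \Irr(\C)$ we
have an isomorphism
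\begin{align}\label{expand}
\bigoplus_{f}\Hom(U',N)\longrightarrow \Hom(U,V\otimes N),\qquad
(s_f)_f\longmapsto \sum_f(1_V\otimes s_f)f,
\end{align}
where $f$ runs over the edges starting at $U$, and $U'$ is the end of $f$.

The loops form a basis of $T(V)$. For edges $e$ from $W$ to $W'$ and $e'$ from $W'$
to $W$, set $e\cdot e'=(1_V\otimes e')e$. These \textit{closed paths} of length two
form a basis of $T(V\otimes V)$.

\subsection{Blocks of the associator}

Let $e$ be an edge from $W$ to $W'$. By \eqref{expand} there are unique linear maps
\[
A^Z_{f,e}\colon \Hom(U,W\otimes Z)\longrightarrow\Hom(U',W'\otimes Z),
\]
one for each edge $f$ from $U$ to $U'$, such that
\begin{align}\label{block}
(e\otimes 1_Z)s=\sum_f\bigl(1_V\otimes A^Z_{f,e}(s)\bigr)f
\qquad\text{for } s\in \Hom(U,W\otimes Z).
\end{align}
They are the blocks of the associator for $V\otimes W'\otimes Z$, and they are
natural in $Z$.

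\begin{lemma}\label{coef}
\begin{enumerate}
\item For loops $e$ and $f$, the coefficient of $f$ in $\ell_Z(e)$ is
$\tr A^Z_{f,e}$.
\item For closed paths $e\cdot e'$ and $f\cdot f'$, the coefficient of $f\cdot f'$
in $\ell_Z(e\cdot e')$ is $\tr (A^Z_{f',e'}A^Z_{f,e})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute \eqref{block} into \eqref{loop}. The morphism
$p_i\circ A^Z_{f,e}(s_i)\colon U'\to U$ is zero unless $U'=U$, and then its sum
over $i$ is $\tr A^Z_{f,e}$. This proves (1). Using \eqref{block} twice, we get
\[
\bigl((e\cdot e')\otimes 1_Z\bigr)s
=\sum_{f,f'}\bigl(1_{V\otimes V}\otimes A^Z_{f',e'}A^Z_{f,e}(s)\bigr)
(1_V\otimes f')f,
\]
and (2) follows in the same way.
\end{proof}

For simple $S$ and $W$, the map $s\otimes s'\mapsto (s\otimes 1_{Z'})s'$ gives an
identification
\begin{align}\label{decomp}
\Hom(S,W\otimes Z\otimes Z')
=\bigoplus_{U\in\Irr(\C)}\Hom(U,W\otimes Z)\otimes\Hom(S,U\otimes Z').
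\end{align}
The pentagon relation takes the following form.

\begin{lemma}\label{pentagon}
For edges $e$ and $g$ we have
\[
A^{Z\otimes Z'}_{g,e}=\sum_f A^Z_{f,e}\otimes A^{Z'}_{g,f}.
\]
The sum is over all edges. The term of an edge $f$ from $U$ to $U'$ maps the
summand $U$ of \eqref{decomp} to the summand $U'$, and is zero on the other
summands.
\end{lemma}

\begin{proof}
Applying \eqref{block} first to $s$ and then to $s'$, we obtain
\begin{align*}
(e\otimes 1_{Z\otimes Z'})(s\otimes 1_{Z'})s'
&=\sum_f\bigl(1_V\otimes A^Z_{f,e}(s)\otimes 1_{Z'}\bigr)(f\otimes 1_{Z'})s'\\
&=\sum_{f,g}\Bigl(1_V\otimes \bigl(A^Z_{f,e}(s)\otimes 1_{Z'}\bigr)
A^{Z'}_{g,f}(s')\Bigr)g .
\end{align*}
The lemma follows from the uniqueness in \eqref{block}.
\end{proof}

Taking traces gives $\ell_{Z\otimes Z'}=\ell_{Z'}\ell_Z$. Hence $T(V)$ is a right
$K(\C)$-module for every $V$.

\section{Lifting to Witt vectors of length two}\label{witt}

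From now on $k$ has characteristic two.

\subsection{The Witt trace}

The ring $\Witt$ of Witt vectors of length two is the set $k\times k$ with the
operations
\[
(a,b)+(a',b')=(a+a',\,b+b'+aa'),\qquad
(a,b)(a',b')=(aa',\,a^2b'+a'^2b).
\]
Its unit is $(1,0)$ and its characteristic is $4$. An element $(a,b)$ is invertible
if $a\neq 0$.

For an endomorphism $A$ of a finite dimensional vector space, let $e_2(A)$ be the
second elementary symmetric function of its eigenvalues, and set
\[
w(A)=(\tr A,\ e_2(A))\in \Witt .
\]
This element is invariant under conjugation, and it is zero if $A$ is nilpotent.

\begin{lemma}\label{wtrace}
We have
\begin{align}
w(A\oplus A')&=w(A)+w(A'),\label{w1}\\
w(A\otimes A')&=w(A)w(A'),\label{w2}\\
w(B_1+\dots+B_r)&=\sum_i w(B_i)+\Bigl(0,\ \sum_{i<j}\tr (B_iB_j)\Bigr).\label{w3}
\end{align}
\end{lemma}

\begin{proof}
The formula $2e_2(A)=(\tr A)^2-\tr(A^2)$ gives the identities
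\begin{align*}
e_2(B+B')&=e_2(B)+e_2(B')+\tr B\tr B'-\tr(BB'),\\
e_2(A\otimes A')&=(\tr A)^2e_2(A')+(\tr A')^2e_2(A)-2e_2(A)e_2(A')
\end{align*}
for generic matrices over $\mathbb{Z}$, hence over $k$. The second is \eqref{w2}.
The first is \eqref{w3} for $r=2$, and the general case follows by induction.
Equation \eqref{w1} is a special case of \eqref{w3}.
\end{proof}

\subsection{The lifting criterion}

Fix an object $V$ and a choice of edges.

\begin{theorem}\label{lift}
Let $v$ be a loop with the following properties.
\begin{enumerate}
\item The line $kv$ and the span of the other loops are $K(\C)$-submodules of
$T(V)$.
\item The line spanned by $v\cdot v$ is a $K(\C)$-submodule of $T(V\otimes V)$.
\end{enumerate}
Then $\omega(Z)=w(A^Z_{v,v})$ defines a ring homomorphism
$\omega\colon K(\C)\to\Witt$. Its first component is the character by which
$K(\C)$ acts on $kv$.
\end{theorem}

\begin{proof}
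The last statement follows from Lemma \ref{coef}(1). Since $A^Z_{v,v}$ is natural
in $Z$, the element $\omega(Z)$ depends only on the isomorphism class of $Z$, and
it is additive in $Z$ by \eqref{w1}. The operator $A^{\one}_{v,v}$ is the identity
of a one-dimensional space, so $\omega(\one)=1$.

We show that $\omega$ is multiplicative. By Lemma \ref{pentagon},
\[
A^{Z\otimes Z'}_{v,v}=\sum_fB_f,\qquad B_f=A^Z_{f,v}\otimes A^{Z'}_{v,f}.
\]
We evaluate the terms of \eqref{w3} for this sum.

If $f$ is not a loop, then $B_f^2=0$, so $w(B_f)=0$. If $f$ is a loop, then
\eqref{w1} and \eqref{w2} give
\[
w(B_f)=w(A^Z_{f,v})\,w(A^{Z'}_{v,f}).
\]
For $f\neq v$, both factors have first component zero by (1) and Lemma
\ref{coef}(1), and therefore their product is zero. For $f=v$ the product is
$\omega(Z)\omega(Z')$.

Now let $f\neq f'$. Unless $f$ and $f'$ form a closed path, the operator
$B_{f'}B_f$ has no diagonal block in \eqref{decomp}, and its trace is zero.
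If they form a closed path, then
\[
\tr(B_{f'}B_f)=\tr(A^Z_{f',v}A^Z_{f,v})\,\tr(A^{Z'}_{v,f'}A^{Z'}_{v,f}).
\]
By Lemma \ref{coef}(2), the first factor is the coefficient of $f\cdot f'$ in
$\ell_Z(v\cdot v)$. It vanishes by (2), because $f\cdot f'$ is a basis element
different from $v\cdot v$.

Therefore $\omega(Z\otimes Z')=\omega(Z)\omega(Z')$.
\end{proof}

\section{Pivotal categories of rank two}\label{pivotal}

In this section $\C$ is pivotal. Besides $\ev_W\colon W^*\otimes W\to\one$ and
$\coev_W\colon\one\to W\otimes W^*$, we then have morphisms
$\ev'_W\colon W\otimes W^*\to \one$ and $\coev'_W\colon \one\to W^*\otimes W$.
Set $d_W=\ev_W\coev'_W$. This dimension is a character of $K(\C)$, and it is
nonzero on simple objects \cite[Sections 4.7 and 4.8]{EGNO}. For
$h\colon W\to V\otimes W$, set
\[
\ptr(h)=(1_V\otimes \ev'_W)(h\otimes 1_{W^*})\coev_W\ \in \Hom(\one,V).
\]

\subsection{The regular element}

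The next identity is standard in the graphical calculus, see e.g.\ \cite{Ki}. We
include a proof to make clear that the global dimension is never inverted.

\begin{lemma}\label{regular}
For $W\in \Irr(\C)$ and $h\in \Hom(W,V\otimes W)$ we have
\[
\sum_{Z\in\Irr(\C)}d_Z\,\ell_Z(h)=\sum_{U\in \Irr(\C)}d_U\,\ptr(h)\otimes 1_U
\quad\in T(V).
\]
\end{lemma}

\begin{proof}
Fix $U$. For simple $Z$, take $s_i\colon U\to W\otimes Z$ and
$p_i\colon W\otimes Z\to U$ as in \eqref{loop}, and set
\begin{align*}
a_i&=(\ev_W\otimes 1_Z)(1_{W^*}\otimes s_i)\colon W^*\otimes U\to Z,\\
b_i&=(1_{W^*}\otimes p_i)(\coev'_W\otimes 1_Z)\colon Z\to W^*\otimes U.
\end{align*}
The $a_i$ form a basis of $\Hom(W^*\otimes U,Z)$. The endomorphism $a_ib_j$ of $Z$
is the left partial trace of $s_ip_j$. Its left trace is thus that of $p_js_i$,
namely $\delta_{ij}d_U$. Hence $a_ib_j=\delta_{ij}(d_U/d_Z)1_Z$, and semisimplicity
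gives
\[
\sum_{Z}\sum_i d_Z\, b_ia_i=d_U\,1_{W^*\otimes U}.
\]
We have $s_i=(1_W\otimes a_i)(\coev_W\otimes 1_U)$ and
$p_i=(\ev'_W\otimes 1_U)(1_W\otimes b_i)$. So the $U$-component of the left hand
side of the lemma is
\[
(1_V\otimes \ev'_W\otimes 1_U)\Bigl(h\otimes \sum_{Z,i}d_Zb_ia_i\Bigr)
(\coev_W\otimes 1_U)=d_U\,\ptr(h)\otimes 1_U. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $\C$ have the fusion rule \eqref{rule}, and set $d=d_X$.

Suppose that $m$ is odd. By \eqref{dim} the global dimension is $1+d^2=md\neq 0$.
Hence $\C$ lifts to characteristic zero \cite[Theorem 9.3]{ENO05}, and $m=1$ by
\cite{Os}.

Suppose that $m$ is even and $m\geq 2$. Then $d^2=1$, so $d=1$. Lemma
\ref{regular} shows that, for any $V$,
\begin{align}\label{fixed}
\ell_X(h)=h\qquad\text{whenever } \ptr(h)=0 .
\end{align}

We apply Theorem \ref{lift} with $V=X$. The space $T(X)=\Hom(X,X\otimes X)$ has
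dimension $m$. Since $\Hom(\one,X)=0$, equation \eqref{fixed} shows that $\ell_X$
is the identity on $T(X)$. Thus condition (1) holds for every loop and every choice
of edges.

The map
\[
T(X)\to\Hom(\one,X\otimes X)\cong k,\qquad
v\mapsto \ptr\bigl((1_X\otimes v)v\bigr)
\]
is a quadratic form in $m\geq 2$ variables over an algebraically closed field, so
it vanishes at some $v\neq 0$. Choose the edges so that $v$ is one of the loops.
By \eqref{fixed} we have $\ell_X(v\cdot v)=v\cdot v$, which gives condition (2).

We obtain a ring homomorphism $\omega\colon K(\C)\to \Witt$ with $\omega(X)=(1,q)$
for some $q\in k$. We have $(1,q)^2=(1,0)$, so the relation
$\omega(X)^2=1+m\,\omega(X)$ becomes
\[
m\,\omega(X)=0 .
\]
Since $\omega(X)$ is invertible and $\Witt$ has characteristic $4$, the integer $m$
is divisible by $4$. \qed

\section{The multiplicity two}\label{two}

In this section $\C$ is a fusion category over $k$ with
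$X\otimes X\cong \one\oplus 2X$. We show that $\C$ is pivotal. As in \cite{Os}, the
first step is to find an object of the Drinfeld center lying over $X$.

\subsection{A half-braiding on $X$}

Let $\Z$ be the Drinfeld center of $\C$ and $F\colon \Z\to\C$ the forgetful functor.
We use the following facts, which hold in any characteristic.

\begin{enumerate}
\item[(a)] The category $\Z$ is a finite braided tensor category \cite{EO}, and it
is unimodular \cite{ENO04}. Its projective objects are injective. The projective
cover $P(Y)$ of a simple object $Y$ has socle isomorphic to the double dual of $Y$
\cite[Section 6.4]{EGNO}, hence to $Y$. In particular, if $Y$ is not projective,
then it occurs at least twice as a composition factor of $P(Y)$.
\item[(b)] The functor $F$ is exact, and it has a left adjoint $I$ with
$FI(V)\cong\bigoplus_{W\in\Irr(\C)}W^*\otimes V\otimes W$ \cite{BV}.
\end{enumerate}

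Since $\C$ is semisimple, $I(V)$ is projective. By adjunction, $P(Y)$ occurs in
$I(V)$ with multiplicity $\dim\Hom(V,F(Y))$. In our case (b) gives
\begin{align}\label{induced}
FI(\one)\cong 2\cdot\one\oplus 2X,\qquad FI(X)\cong 2\cdot\one\oplus 6X.
\end{align}

\begin{lemma}\label{central}
There is an object $Y\in \Z$ with $F(Y)\cong X$.
\end{lemma}

\begin{proof}
Assume first that the unit object of $\Z$ is projective, so that $\Z$ is
semisimple. Then $I(\one)\cong\one\oplus N$ with $F(N)\cong\one\oplus 2X$. The image
of each simple summand of $I(\one)$ contains $\one$, so $N$ is simple. Therefore
$I(X)\cong 2N\oplus N'$ with $F(N')\cong 2X$. A simple summand $Y$ of $N'$ with
$F(Y)\cong bX$ occurs $b$ times in $N'$. Hence $b^2\leq 2$, and $b=1$.

Assume next that the unit object is not projective. Its projective cover $P(\one)$
is a summand of $I(\one)$ and has $\one$ at least twice as a composition factor.
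By \eqref{induced}, no other indecomposable summand of $I(\one)$ can have $\one$ in
its image. Thus $I(\one)\cong P(\one)$, and the images of its remaining composition
factors add up to $2X$.

If none of these images is $X$, then $P(\one)$ has a composition factor $Y$ with
$F(Y)\cong 2X$. The object $Y$ is not projective, since otherwise it would embed in
$P(\one)$, whose socle is $\one$. By (a), the object $F(P(Y))$ contains $4X$. As
$P(Y)$ occurs twice in $I(X)$, the object $FI(X)$ contains $8X$. This contradicts
\eqref{induced}.
\end{proof}

\subsection{Pivotality}

For an isomorphism $\varphi\colon X\to X^{**}$ and $r=2,3$, define
\[
\epsilon_r\colon \Hom(\one,X^{\otimes r})\to\Hom(\one,X^{\otimes r}),\qquad
f\mapsto(\varphi^{-1})^{\otimes r}f^{**}.
\]
Rescaling $\varphi$ multiplies $\epsilon_r$ by a scalar. The space
$\Hom(\one,X^{\otimes 2})$ is one-dimensional, so we can choose $\varphi$ with
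$\epsilon_2=1$. We fix this choice. The space $E=\Hom(\one,X^{\otimes 3})$ has
dimension two.

\begin{lemma}\label{eps}
We have $\epsilon_3=1$.
\end{lemma}

\begin{proof}
Since $\C$ is semisimple, it is unimodular. By the categorical Radford formula
\cite[Theorem 3.3]{ENO04}, there is a monoidal isomorphism $\delta$ from the
identity functor to the quadruple dual. Write $\delta_X=c\,\varphi^{**}\varphi$ with
$c\in k^\times$. For $f\colon\one\to X^{\otimes r}$ we have
$f^{****}=\delta_X^{\otimes r}f$, and hence $\epsilon_r^2=c^r$. The case $r=2$ gives
$c=1$, since $k$ has characteristic two. Thus $\epsilon_3^2=1$.

By Lemma \ref{central}, there are isomorphisms
$\beta_N\colon X\otimes N\to N\otimes X$, natural in $N\in \C$, with
$\beta_{N\otimes N'}=(1_N\otimes \beta_{N'})(\beta_N\otimes 1_{N'})$. Let
$\sigma_1$ and $\sigma_2$ be the operators on $E$ given by $\beta_X\otimes 1_X$ and
$1_X\otimes\beta_X$. Naturality of $\beta_{X\otimes X}$ with respect to $\beta_X$
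gives
\[
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2 .
\]

Consider the rotation
\[
R\colon\Hom(\one,X\otimes N)\to\Hom(\one,N\otimes X^{**}),\qquad
(1_X\otimes g)\coev_X\mapsto (g\otimes 1_{X^{**}})\coev_{X^*},
\]
where $g\colon X^*\to N$. It is natural in $N$, and rotating all three factors of
$f\in E$ in turn gives $f^{**}$. By naturality of $\beta$ we have
\[
\beta_N(1_X\otimes g)\coev_X=(g\otimes 1_X)\beta_{X^*}\coev_X .
\]
The space $\Hom(\one,X^*\otimes X)$ is one-dimensional, so $\beta_{X^*}\coev_X$ is
a nonzero multiple of $(1_{X^*}\otimes\varphi^{-1})\coev_{X^*}$. Taking
$N=X\otimes X$, we see that $\sigma_2\sigma_1$ is a nonzero multiple of the operator
$f\mapsto (1_{X\otimes X}\otimes\varphi^{-1})R(f)$. Therefore $\epsilon_3$ is a
scalar multiple of $(\sigma_2\sigma_1)^3$. In particular it commutes with
$\sigma_1$ and $\sigma_2$.

Suppose that $\epsilon_3\neq 1$. Then $\epsilon_3=1+\nu$ with $\nu\neq 0$ and
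$\nu^2=0$. Since $\dim E=2$, the commutant of $\nu$ is $k[\nu]$. Hence $\sigma_1$
and $\sigma_2$ commute, and the braid relation gives $\sigma_1=\sigma_2$. Every
square in $k[\nu]$ is a scalar, so $(\sigma_2\sigma_1)^3=\sigma_1^6$ is a scalar.
Then $\epsilon_3$ is a scalar, which is a contradiction.
\end{proof}

\begin{proposition}\label{piv}
The category $\C$ has a pivotal structure.
\end{proposition}

\begin{proof}
Extend $1_\one$ and $\varphi$ to a natural isomorphism from the identity functor to
the double dual. It is monoidal if its value on $X\otimes X$ is
$\varphi\otimes\varphi$. This amounts to the equations
\[
f^{**}=(\varphi\otimes\varphi)f,\qquad s^{**}\varphi=(\varphi\otimes \varphi)s
\]
for all $f\colon\one\to X\otimes X$ and $s\colon X\to X\otimes X$.

The first equation is $\epsilon_2=1$. For the second, take $f\neq 0$ and apply
Lemma \ref{eps} to $(s\otimes 1_X)f\in E$. We get
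\[
\bigl(s^{**}\varphi\otimes\varphi\bigr)f
=\bigl((\varphi\otimes\varphi)s\otimes\varphi\bigr)f .
\]
Since $X$ is simple, $f$ is a coevaluation up to an isomorphism $X^*\cong X$. So
$t\mapsto (t\otimes\varphi)f$ is injective, and the second equation follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In characteristic two, a category with $m=2$ is pivotal by Proposition \ref{piv},
which contradicts Theorem \ref{main2}. Characteristic zero is covered by \cite{Os},
and odd characteristic by \cite[Corollary 7.6]{Ge}.
\end{proof}

\begin{remark}
If $m$ is divisible by $4$, then $X\mapsto 1$ is a ring homomorphism from the fusion
ring \eqref{rule} to $\mathbb{Z}/4\subset\Witt$. The existence of a lifted character
therefore cannot exclude these multiplicities. The smallest case in characteristic
two that we leave undecided is $m=4$.
\end{remark}

\begin{thebibliography}{ENO05}

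\bibitem[Al]{Al} G. Almkvist, \textit{The Grothendieck ring of the category of
endomorphisms}, J. Algebra \textbf{28} (1974), 375--388.

\bibitem[BV]{BV} A. Brugui\`eres and A. Virelizier, \textit{Quantum double of Hopf
monads and categorical centers}, Trans. Amer. Math. Soc. \textbf{364} (2012),
1225--1279.

\bibitem[B+]{BMW} N. Bultinck, M. Mari\"en, D. J. Williamson,
M. B. \c{S}ahino\u{g}lu, J. Haegeman and F. Verstraete, \textit{Anyons and matrix
product operator algebras}, Ann. Physics \textbf{378} (2017), 183--233.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\textit{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc.,
2015.

\bibitem[EHO]{EHO} P. Etingof, N. Harman and V. Ostrik, \textit{$p$-adic dimensions
in symmetric tensor categories in characteristic $p$}, Quantum Topol. \textbf{9}
(2018), 119--140.

\bibitem[ENO04]{ENO04} P. Etingof, D. Nikshych and V. Ostrik, \textit{An analogue of
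Radford's $S^4$ formula for finite tensor categories}, Int. Math. Res. Not. (2004),
no.~54, 2915--2933.

\bibitem[ENO05]{ENO05} P. Etingof, D. Nikshych and V. Ostrik, \textit{On fusion
categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \textit{Finite tensor categories},
Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem[EOV]{EOV} P. Etingof, V. Ostrik and S. Venkatesh, \textit{Computations in
symmetric fusion categories in characteristic $p$}, Int. Math. Res. Not. (2017),
no.~2, 468--489.

\bibitem[Ge]{Ge} S. Gelaki, \textit{Simple generators of fusion categories in
arbitrary characteristic}, arXiv:2612.02911.

\bibitem[Ki]{Ki} A. Kirillov Jr., \textit{String-net model of Turaev--Viro
invariants}, arXiv:1106.6033.

\bibitem[Os]{Os} V. Ostrik, \textit{Fusion categories of rank $2$}, Math. Res. Lett.
\textbf{10} (2003), 177--183.

\end{thebibliography}
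\end{document}
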